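\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tPhi}{\widetilde\Phi}
\newcommand{\cH}{\mathcal H}

\title{Products of Random Stochastic Matrices: The Almost Sure Rate of Consensus and Its Finite-Time Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A run of a randomized consensus algorithm converges at a rate $\gamma$ given by a Lyapunov exponent. This exponent is hard to compute, so algorithms are designed through the spectral gap $\lambda$ of the mean matrix, which bounds $\gamma$ from below. We prove a converse with constants that do not depend on the network. Consider products of the matrices $(1-\alpha)I+\alpha W_k$, where the $W_k$ are independent identically distributed stochastic matrices with a reversible mean. Then $\alpha(1-\alpha)\lambda\le\gamma\le K\lambda\alpha/(1-\alpha)$ for all gains $\alpha$ outside a set of length $e^{2-K}$. Exceptional gains exist, but a small random jitter of the gain removes them at the cost of a logarithmic factor. On large networks such as grids, we obtain $\gamma$ with its exact leading constant. For symmetric matrices we also determine, up to absolute constants, the time to reach any accuracy with any confidence. The formula contains the spectral gap bound for gossip and the min-cut rate for convergence in probability as special cases. We apply the results to scheduling under a power budget.
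\end{abstract}

\noindent\textbf{Keywords:} Consensus, gossip, random network, Lyapunov exponent, spectral gap, averaging time.

\section{Introduction}
Gossip, averaging over failing links, and many models of opinion formation have the form
\begin{equation}\label{eq-iteration}
x_k=\big((1-\alpha)I+\alpha W_k\big)x_{k-1},
\end{equation}
where the $W_k$ are independent identically distributed (i.i.d.) $N\times N$ stochastic matrices and $\alpha\in(0,1)$ is a gain. The basic question is how fast the entries of $x_k$ come to agree.

There are two standard answers. The mean square error decays at a rate governed by the spectral gap $\lambda$ of $\E[W_k]$~\cite{Boyd}. For symmetric matrices, the probability that the error stays above a fixed level decays at the rate found by Bajovi\'c, Xavier, Moura and Sinopoli~\cite{BXMS}, which for gossip and link failures is given by a min-cut. The second answer concerns rare runs, and the first may be dominated by them. The rate observed on almost every run is a third quantity, a Lyapunov exponent $\gamma(\alpha)$~\cite{FZ,DBTV,GG}. Jensen's inequality shows that $\gamma$ is at least of order $\lambda$. The difficulty is the opposite inequality: one must show that cancellations do not make typical runs much faster than the mean.

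\mypar{Contributions} Our main result, Theorem~\ref{thm-main}, holds for every i.i.d. model with an irreducible, reversible mean. The realizations may be asymmetric, and their positive entries may be arbitrarily small. We show that
\begin{equation}\label{eq-headline}
\gamma(\alpha)\ge\alpha(1-\alpha)\lambda\quad\text{for all }\alpha,
\qquad
\int_0^1\exp\left(\frac{(1-\alpha)\gamma(\alpha)}{\alpha\lambda}\right)d\alpha\le e^2 .
\end{equation}
Thus, for $\alpha\le1/2$ say, the almost sure rate has the order of $\alpha\lambda$ at all but an exponentially small set of gains, whatever the size and shape of the network. When $\lambda$ is small relative to the reciprocal of an effective resistance, we obtain $\gamma=(1+o(1))\alpha\lambda$ in the same sense. The exceptional set cannot be dropped: gossip on a hypercube has $\gamma(1/2)=\infty$. If the gain fluctuates slightly from step to step, however, the converse holds at \emph{every} nominal gain, up to a logarithmic factor.

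The converse also lets us describe the error at finite times. For symmetric matrices and $\alpha\in[1/4,1/2]$, the time to reach accuracy $\epsilon$ with probability $1-\delta$ is, up to absolute constants,
\begin{equation}\label{eq-tau}
\tau(\epsilon,\delta)=\sup_{\cH}\ \min\left\{\frac{\log(1/\epsilon)}{\lambda_\cH},\ \frac{\log(1/\delta)}{|\log p_\cH|}\right\}.
\end{equation}
Here $\cH$ ranges over collections of realizations, $p_\cH$ is the probability of $\cH$, and $\lambda_\cH$ is the spectral gap of the mean conditioned on $\cH$. The formula holds at every gain if $\delta\le\epsilon$, and outside a small set of gains otherwise. The case $\delta=\epsilon$ gives the averaging time of~\cite{Boyd}. The collections with $\lambda_\cH=0$ are the disconnected collections of~\cite{BXMS}.

The idea behind~\eqref{eq-headline} is to let the gain be complex. Start~\eqref{eq-iteration} from the slowest eigenvector of the mean, and let $u$ be the expected decrease of the logarithm of the error over $k$ steps. As a function of the gain, $u$ is superharmonic. It is nonnegative on a disc that has $0$ on its boundary, and its slope at $0$ is exactly $k\lambda$. This one slope limits the total weight of the singularities of $u$ in the disc, and hence limits the set of real gains at which $u$ is large.

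\mypar{Review of the literature} Reference~\cite{Boyd} finds the averaging time of gossip when accuracy and failure probability are equal. Reference~\cite{BXMS} finds the decay rate of the failure probability at a fixed accuracy, for a fixed network and $k\to\infty$. This rate is also valid at accuracy $1/k$, and it enters the analysis of distributed inference; see~\cite{Bajovic}. The almost sure rate is studied in~\cite{DBTV} and~\cite{FZ}; the latter uses concentration estimates to support mean square analysis in large networks. Reference~\cite{GG} relates the convergence of push-sum~\cite{KDG} to a gap between Lyapunov exponents. Reference~\cite{Shi} studies gossip sequences that reach consensus in finite time. For general matrices, approximating Lyapunov exponents is computationally hard~\cite{TB}. We know of no earlier upper bound on $\gamma$ that is proportional to $\lambda$ and uniform over networks.

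Bounding Lyapunov exponents through subharmonicity goes back to Herman~\cite{Herman}; see also~\cite{SS}. The closest work in method is by Lemm and Sutter~\cite{LS}, who use complex interpolation to bound averages of Lyapunov exponents of \emph{complex} powers of positive matrices. We need bounds at real gains, and obtain them from an estimate of Cartan's type normalized at a boundary point (Lemma~\ref{lem-potential}). Our mean square estimates use known tools: the weighted variance of~\cite{TN}, and the inverse-Hessian norm and statistical condition number of~\cite{Jain,Even}.

\mypar{Paper organization} Section~\ref{sec-setup} gives the model. Section~\ref{sec-as} proves the result on the almost sure rate, and Section~\ref{sec-finite} proves the finite-time law. Section~\ref{sec-models} evaluates both for gossip and link failures. Section~\ref{sec-app} treats scheduling, and Section~\ref{sec-concl} lists what remains open.

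\section{Problem setup}\label{sec-setup}

\mypar{Model for the random matrices} Let $N\ge2$. A stochastic matrix is nonnegative with unit row sums.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item The $W_k$ are i.i.d. stochastic matrices.
\item The mean $\overline W=\E[W_k]$ is irreducible and reversible: $\pi_i\overline W_{ij}=\pi_j\overline W_{ji}$ for a positive probability vector $\pi$.
\end{enumerate}
\end{assumption}

Any stochastic matrix with diagonal entries at least $1-\alpha$ equals $(1-\alpha)I+\alpha W$ for a stochastic $W$. Hence every model of~\cite{BXMS} with a connected mean graph has the form~\eqref{eq-iteration}. For a link $e=\{i,j\}$, write $b_e=\mathbf e_i-\mathbf e_j$, where the $\mathbf e_i$ are the coordinate vectors.

\begin{example}[Gossip]\label{ex-gossip}
One link $e$ is drawn with probability $p_e$, and $W_k=I-b_eb_e^\top$. Each endpoint moves a fraction $\alpha$ of the way to the other.
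\end{example}

\begin{example}[Link failures]\label{ex-fail}
Here $W_k=I-\sum_e\xi_{e,k}w_eb_eb_e^\top$. The $\xi_{e,k}$ are independent Bernoulli variables with means $p_e\in(0,1)$, and the weights $w_e>0$ at each node sum to at most $1$.
\end{example}

\begin{example}[One-way gossip and push-sum]\label{ex-oneway}
An ordered pair $(i,j)$ is drawn with probability $p_{ij}=p_{ji}$, and only node $i$ moves: $W_k=I-\mathbf e_i(\mathbf e_i-\mathbf e_j)^\top$. The transposed matrices define push-sum and have the same Lyapunov exponents.
\end{example}

\mypar{Disagreement} Give $\mathbb C^N$ the inner product $\langle x,y\rangle=\sum_i\pi_i\bar x_iy_i$. Norms, adjoints and the order $\preceq$ refer to it. Let $J=\mathbf 1\pi^\top$. Then $I-J$ is the orthogonal projection onto $\mathcal X=\{x:\pi^\top x=0\}$. On $\mathcal X$ define
\[
H_k=(I-J)(I-W_k),\qquad \tPhi_k(z)=(I-zH_k)\cdots(I-zH_1),\quad z\in\mathbb C .
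\]
Since $W_k\mathbf 1=\mathbf 1$, the disagreement in~\eqref{eq-iteration} is $(I-J)x_k=\tPhi_k(\alpha)(I-J)x_0$. We write $(W,H)$ for a generic copy of $(W_k,H_k)$. The operator $A=\E[H]$ is the restriction of $I-\overline W$ to $\mathcal X$. It is self-adjoint, and its smallest eigenvalue $\lambda\in(0,2]$ is the spectral gap.

The $H_k$ are bounded, so by the Furstenberg--Kesten theorem~\cite{FK},
\begin{equation}\label{eq-gamma}
\gamma(\alpha):=-\lim_{k\to\infty}\frac1k\E\log\|\tPhi_k(\alpha)\|
=-\lim_{k\to\infty}\frac1k\log\|\tPhi_k(\alpha)\|\quad\text{almost surely},
\end{equation}
where $+\infty$ is allowed. We call $\gamma(\alpha)$ the \emph{almost sure rate}.

\begin{lemma}\label{lem-second}
$\E[H^*H]\preceq2A$.
\end{lemma}
\begin{IEEEproof}
For $x\in\mathcal X$, drop the projection and apply Jensen's inequality to each row:
\[
\E\|Hx\|^2\le\sum_i\pi_i\,\E\Big|\sum_jW_{ij}(x_i-x_j)\Big|^2
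\le\sum_{i,j}\pi_i\overline W_{ij}|x_i-x_j|^2=2\langle x,Ax\rangle .
\]
\end{IEEEproof}

Finally, let $\kappa$ be the smallest number such that $\E[H^*A^{-1}H]\preceq\kappa A$. Jensen's inequality gives $\kappa\ge1$. Section~\ref{sec-models} bounds $\kappa$ by effective resistances.

\section{Almost sure rate of consensus}\label{sec-as}

The \emph{length} of a set of gains is its Lebesgue measure.

\begin{theorem}\label{thm-main}
Let Assumption~\ref{ass} hold, and let $K>0$.
\begin{enumerate}
\item For every $r\in(0,1]$,
\begin{equation}\label{eq-integral}
\frac1r\int_0^r\exp\left(\frac{(1-\alpha)\gamma(\alpha)}{\alpha\lambda}\right)d\alpha\le e^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq-two-sided}
\alpha(1-\alpha)\lambda\le\gamma(\alpha)\le K\frac{\alpha\lambda}{1-\alpha}.
\end{equation}
The lower bound holds for all $\alpha\in(0,1)$, and the upper bound holds outside a set of length at most $e^{2-K}$.
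\item For $\alpha\in(0,1/2]$,
\begin{equation}\label{eq-exact}
\frac1{1+\kappa\lambda}\le\frac{\gamma(\alpha)}{\alpha\lambda}\le1+4K\kappa\lambda .
\end{equation}
Again the lower bound always holds, and the upper bound holds outside a set of length at most $e^{2-K}$.
\item Let $\Delta\in(0,1]$. Suppose that step $k$ uses the gain $\alpha U_k$, where the $U_k$ are i.i.d., uniform on $[1-\Delta,1]$, and independent of the matrices. Then, for every $\alpha\in(0,1)$, the almost sure rate $\gamma_\Delta(\alpha)$ satisfies
\begin{equation}\label{eq-jitter}
\frac{\alpha(1-\alpha)\lambda}{2}\le\gamma_\Delta(\alpha)\le\frac{\alpha\lambda}{1-\alpha}\left(6+\log\frac1{\Delta\alpha^2\lambda^2}\right).
\end{equation}
\end{enumerate}
\end{theorem}

\mypar{Remark} For gossip on a hypercube with $\alpha=1/2$, averaging along all links of one direction, then of the next, and so on, gives exact consensus. This finite sequence occurs almost surely, so $\gamma(1/2)=\infty$. For gossip between two nodes, $\lambda=2$ and $\gamma(\alpha)=-\log|1-2\alpha|$. For large $K$, the upper bound in~\eqref{eq-two-sided} then fails on an interval whose length has order $e^{-2K}$. So the exponential dependence on $K$ cannot be improved, apart from the constant in the exponent.

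Subsection~\ref{sub-lower} proves the lower bounds in parts 1 and 2. Subsections~\ref{sub-potential} and~\ref{sub-upper} prove the upper bounds, and Subsection~\ref{sub-jitter} proves part 3.

\subsection{Proof of the lower bounds}\label{sub-lower}
We need a mean square estimate at complex gains. For $\theta>0$ let
\[
D_\theta=\{z\in\mathbb C:\ |z|^2<\theta\re z\},
\]
the open disc with diameter $(0,\theta)$. For $s\ge0$ set
\[
Q=I+sA^{-1},\qquad \|x\|_Q^2=\langle x,Qx\rangle,\qquad
\theta_s=\frac2{2+s\kappa},\qquad \lambda_s=\frac{s\lambda}{s+\lambda}.
\]
We use two values of $s$. For $s=0$ we have $\theta_s=1$ and $\lambda_s=0$. For $s=1/\kappa$ we have $\theta_s=2/3$ and $\lambda_s=\lambda/(1+\kappa\lambda)$.

\begin{lemma}\label{lem-ms}
For $z\in D_{\theta_s}$, $x\in\mathcal X$ and $k\ge1$,
\[
\E\|\tPhi_k(z)x\|_Q^2\le e^{-2k\lambda_s\re z}\|x\|_Q^2 .
\]
\end{lemma}
\begin{IEEEproof}
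The operator $QA=A+sI$ is self-adjoint. By Lemma~\ref{lem-second} and the definition of $\kappa$, we have $\E[H^*QH]\preceq(2+s\kappa)A$. Therefore
\begin{equation}\label{eq-onestep}
\E\|(I-zH)x\|_Q^2\le\|x\|_Q^2-2s\re z\,\|x\|^2-\big(2\re z-(2+s\kappa)|z|^2\big)\langle x,Ax\rangle .
\end{equation}
The last bracket is positive on $D_{\theta_s}$. Also $Q\preceq(1+s/\lambda)I$, so $s\|x\|^2\ge\lambda_s\|x\|_Q^2$. The right side is thus at most $e^{-2\lambda_s\re z}\|x\|_Q^2$. Iterate, using independence.
\end{IEEEproof}

Sum the bound of Lemma~\ref{lem-ms} over a basis of $\mathcal X$ and apply Jensen's inequality in~\eqref{eq-gamma}. This gives $\gamma(\alpha)\ge\lambda_s\alpha$ for $\alpha<\theta_s$, and $s=1/\kappa$ yields the lower bound in~\eqref{eq-exact}. For $s=0$ and $z=\alpha$, the right side of~\eqref{eq-onestep} is at most $e^{-2\alpha(1-\alpha)\lambda}\|x\|^2$. The same argument then yields the lower bound in~\eqref{eq-two-sided}.

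\subsection{An estimate for superharmonic functions}\label{sub-potential}
We use the Riesz decomposition and the Poisson representation of positive harmonic functions~\cite[Chs.~1 and 4]{AG} in the following form. If $V\not\equiv\infty$ is nonnegative and superharmonic on $\{\re y>0\}$, then there are $\beta\ge0$, a positive measure $\sigma$ on $\mathbb R$, and a positive measure $\mu$ on the half-plane such that, at every point,
\begin{equation}\label{eq-riesz}
V(y)=\beta\re y+\int\frac{\re y}{|y-it|^2}\,d\sigma(t)+\int\log\left|\frac{y+\bar\zeta}{y-\zeta}\right|d\mu(\zeta).
\end{equation}

\begin{lemma}\label{lem-potential}
Let $v$ be nonnegative and superharmonic on $D_\theta$. Suppose that $\liminf_{\alpha\downarrow0}v(\alpha)/\alpha\le m$, where $0<m<\infty$. Then, for every $r\in(0,\theta]$,
\[
\frac1r\int_0^r\exp\left(\frac{(1-\alpha/\theta)\,v(\alpha)}{m\alpha}\right)d\alpha\le e^2 .
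\]
\end{lemma}
\begin{IEEEproof}
The map $y=1/z-1/\theta$ takes $D_\theta$ conformally onto the right half-plane. Put $V(y)=v(z)$ and apply~\eqref{eq-riesz}. For real $z=\alpha$ we have $yV(y)=(1-\alpha/\theta)v(\alpha)/\alpha$, so $\liminf_{y\to+\infty}yV(y)\le m$.

For real $y>0$ and $\xi=\re\zeta$, the last kernel in~\eqref{eq-riesz} is
\[
G(y,\zeta)=\frac12\log\left(1+\frac{4y\xi}{|y-\zeta|^2}\right).
\]
It is nonnegative, and $yG(y,\zeta)\to2\xi$ as $y\to\infty$. Fatou's lemma gives $\beta=0$ and
\begin{equation}\label{eq-mass}
\sigma(\mathbb R)+\int2\re\zeta\,d\mu(\zeta)\le m .
\end{equation}

Next we bound the kernel. Since $|y-\zeta|\ge|y-\xi|$,
\[
yG(y,\zeta)\le2\xi f(\xi/y),\qquad f(t)=\frac1{2t}\log\left|\frac{1+t}{1-t}\right| .
\]
Let $g(t)=\max\{1,|1-t|^{-1/2}\}$. We claim that $f\le1+\log g$. For $0<t<1$,
\[
f(t)=\sum_{j\ge0}\frac{t^{2j}}{2j+1}\le1+\frac12\log\frac1{1-t^2}\le1+\log g(t).
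\]
For $t>1$, use $\log(1+t)\le t$ and $-\frac1{2t}\log(t-1)\le\log g(t)$. This proves the claim.

The term with $\sigma$ contributes at most $\sigma(\mathbb R)$ to $yV(y)$. Let $\nu$ be the image of the measure $(2\re\zeta/m)\,d\mu(\zeta)$ under $\zeta\mapsto\re\zeta$, completed to a probability measure by an atom at $0$. By~\eqref{eq-mass} this atom has mass at least $\sigma(\mathbb R)/m$. Hence
\[
\frac{yV(y)}m\le1+\int\log g(\xi/y)\,d\nu(\xi),
\]
and Jensen's inequality gives
\begin{equation}\label{eq-jensen}
\exp\big(yV(y)/m\big)\le e\int g(\xi/y)\,d\nu(\xi).
\end{equation}

It remains to average over $\alpha$. The mean of $g$ over $(0,S)$ is at most $2$ when $S\le1$ or $S\ge2$. For $S=1+w^2$ with $0\le w\le1$, it equals $2(1+w)/(1+w^2)\le1+\sqrt2$. So it is always less than $e$. If $\alpha$ is uniform on $(0,r)$, then $1/y=\alpha/(1-\alpha/\theta)$ has a nonincreasing density on $(0,\infty)$. Its law is therefore a mixture of uniform laws on intervals $(0,S)$. It follows that the mean of $g(\xi/y)$ is at most $e$ for every $\xi\ge0$. Averaging~\eqref{eq-jensen} finishes the proof.
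\end{IEEEproof}

\subsection{Proof of the upper bounds}\label{sub-upper}
Let $\varphi\in\mathcal X$ be real, with $A\varphi=\lambda\varphi$ and $\|\varphi\|_Q=1$. For fixed $k$ define
\begin{equation}\label{eq-uk}
u_k(z)=-\frac1k\E\log\|\tPhi_k(z)\varphi\|_Q .
\end{equation}
This function has three properties.

First, $u_k$ is superharmonic. For each realization, $\tPhi_k(z)\varphi$ is a vector polynomial in $z$, so the logarithm of its norm is subharmonic. These logarithms are bounded above on compact sets, uniformly over realizations. Their expectation is upper semicontinuous by Fatou's lemma and has the sub-mean property by Fubini's theorem.

Second, since the $H_t$ are bounded, as $\alpha\downarrow0$ with $k$ fixed,
\begin{equation}\label{eq-slope}
u_k(\alpha)=\frac\alpha k\sum_{t=1}^k\E\langle\varphi,QH_t\varphi\rangle+O(\alpha^2)=\lambda\alpha+O(\alpha^2).
\end{equation}
These first two properties do not use independence.

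Third, Lemma~\ref{lem-ms} and Jensen's inequality give $u_k(z)\ge\lambda_s\re z$ on $D_{\theta_s}$.

Since $\re z$ is harmonic, Lemma~\ref{lem-potential} applies to $v(z)=u_k(z)-\lambda_s\re z$, with $m=\lambda-\lambda_s>0$. The resulting bound is the same for all $k$, although the remainder in~\eqref{eq-slope} depends on $k$. By~\eqref{eq-gamma} and the equivalence of norms, $\liminf_ku_k(\alpha)\ge\gamma(\alpha)$ for every $\alpha$. Fatou's lemma now gives, for $r\le\theta_s$,
\begin{equation}\label{eq-general}
\frac1r\int_0^r\exp\left(\frac{(1-\alpha/\theta_s)\,(\gamma(\alpha)-\lambda_s\alpha)}{(\lambda-\lambda_s)\,\alpha}\right)d\alpha\le e^2 .
\end{equation}

For $s=0$ this is~\eqref{eq-integral}, and Markov's inequality with $r=1$ gives the upper bound in~\eqref{eq-two-sided}. For $s=1/\kappa$ and $r=1/2$, we have $1-\alpha/\theta_s\ge1/4$ and $\lambda-\lambda_s\le\kappa\lambda^2$. Markov's inequality then gives $\gamma(\alpha)\le\lambda\alpha+4K\kappa\lambda^2\alpha$ outside a set of length at most $e^{2-K}$. Parts 1 and 2 are proved.

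\subsection{Proof of the bound for a fluctuating gain}\label{sub-jitter}
The model of part 3 is~\eqref{eq-iteration} with $W_k$ replaced by $(1-U_k)I+U_kW_k$. These matrices satisfy Assumption~\ref{ass}, with gap $(1-\Delta/2)\lambda\in[\lambda/2,\lambda]$. Part 1 gives the lower bound in~\eqref{eq-jitter}.

For the upper bound, we find a good gain close to $\alpha$ and compare the two rates. Let $\eta\in(0,1)$. By~\eqref{eq-integral} with $r=\alpha$, the integrand is at most $e^2/\eta$ at some point $q\alpha$ with $q\in(1-\eta,1)$. Thus
\begin{equation}\label{eq-nearby}
\gamma_\Delta(q\alpha)\le\frac{\alpha\lambda}{1-\alpha}\log\frac{e^2}\e ta .
\end{equation}
Change the gains in a product of $k$ factors from $\alpha U_j$ to $q\alpha U_j$, one at a time. Condition on all variables except $U_j$. As a function of a real number $t$ put in place of $U_j$, the product is affine. Its Hilbert--Schmidt norm is therefore either constant or a constant multiple of $|t-\zeta|$, for some $\zeta\in\mathbb C$ that does not depend on $U_j$.

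Since $|qU_j-\zeta|\le|U_j-\zeta|+\eta$ and $\log(1+t)\le\sqrt t$, the change raises the expected logarithm of this norm by at most
\[
\E\log\left(1+\frac\eta{|U_j-\zeta|}\right)
\le\frac{\sqrt\eta}\Delta\int_{-\Delta/2}^{\Delta/2}|t|^{-1/2}dt\le3\sqrt{\eta/\Delta}.
\]
Sum over $j$, divide by $k$, and let $k\to\infty$. We obtain
\[
\gamma_\Delta(\alpha)\le\gamma_\Delta(q\alpha)+3\sqrt{\eta/\Delta}
\le\frac{\alpha\lambda}{1-\alpha}\log\frac{e^2}{\eta}+3\sqrt{\eta/\Delta}.
\]
Choose $\eta=\Delta(\alpha\lambda/3)^2<1$. The last term equals $\alpha\lambda$, and~\eqref{eq-jitter} follows because $3+\log9<6$. Theorem~\ref{thm-main} is proved.

\mypar{Remark} The proof used only that the $H_k$ are bounded and i.i.d., with a self-adjoint positive definite mean $A$ and $\E[H^*H]\preceq2A$. The theorem therefore also covers the relaxed randomized Kaczmarz method and, after scaling the step, noiseless least mean squares with bounded i.i.d. regressors.

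\section{Finite-time law for consensus}\label{sec-finite}
In this section $N\ge3$, Assumption~\ref{ass} holds, and every realization of $W_k$ is symmetric, as in~\cite{BXMS}. Then $\pi$ is uniform, and we use the Euclidean norm. We have $0\preceq H\preceq2I$, so for every realization
\begin{equation}\label{eq-contraction}
\|I-zH\|\le1\quad\text{for }z\in D_1 .
\end{equation}

A \emph{collection} is a measurable set $\cH$ of matrices with $p_\cH:=\Prob(W\in\cH)>0$. Let $\lambda_\cH$ be the smallest eigenvalue of $\E[H\mid W\in\cH]$ on $\mathcal X$, and define
\[
\mathcal I(a)=\inf\{|\log p_\cH|:\ \lambda_\cH\le a\},\qquad\inf\emptyset=\infty .
\]
As in~\cite{Boyd}, we measure the error from the worst fixed initial state:
\[
P_k(\epsilon)=\sup_x\ \Prob\big(\|\tPhi_k(\alpha)x\|\ge\epsilon\big),
\]
where $x$ ranges over the real unit vectors in $\mathcal X$.

\begin{theorem}\label{thm-finite}
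Let $a>0$ and $k\ge1$.
\begin{enumerate}
\item For all $\alpha,\eta\in(0,1)$,
\[
P_k\big(e^{-\eta\alpha(1-\alpha)ak}\big)\le\exp\Big(-\big(1-\eta\log(e/\eta)\big)\,k\,\mathcal I(a)\Big).
\]
\item For $K>0$ and all $\alpha\in(0,1)$ outside a set of length at most $e^{2-K}$, which may depend on $a$ and $k$,
\[
P_k\big(e^{-2Kak\alpha/(1-\alpha)}\big)\ge\tfrac13e^{-k\mathcal I(a)} .
\]
\item For every $\alpha\in(0,1/2]$,
\[
P_k\big(e^{-4\alpha ak}\big)\ge\tfrac13e^{-2\alpha ak}e^{-k\mathcal I(a)} .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of the lower bounds}
We may assume that $\mathcal I(a)<\infty$. Choose $\cH$ with $\lambda_\cH\le a$ and $p_\cH^k\ge\frac23e^{-k\mathcal I(a)}$. Let $\varphi$ be a real unit eigenvector for $\lambda_\cH$. Condition on the event $W_1,\dots,W_k\in\cH$, which has probability $p_\cH^k$. The matrices remain i.i.d. Put $X=\|\tPhi_k(\alpha)\varphi\|\in[0,1]$.

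Define $u_k$ by~\eqref{eq-uk} under the conditional law, with $Q=I$. It is superharmonic, it is nonnegative on $D_1$ by~\eqref{eq-contraction}, and its slope at $0$ is $\lambda_\cH\le a$. By Lemma~\ref{lem-potential}, the conditional mean of $-\log X$ is at most $Kak\alpha/(1-\alpha)$ outside a set of length at most $e^{2-K}$. By Markov's inequality, $-\log X$ is at most twice this number with conditional probability at least $1/2$. This proves part 2.

For part 3, taking the trace gives $\lambda_\cH\le N/(N-1)\le3/2$. Since $1-t\ge e^{-2t}$ on $[0,3/4]$, under the conditional law
\[
\E X\ge\E\langle\varphi,\tPhi_k(\alpha)\varphi\rangle=(1-\alpha\lambda_\cH)^k\ge h:=e^{-2\alpha ak}.
\]
As $X\le1$, the event $X\ge h^2$ has conditional probability at least $(h-h^2)/(1-h^2)\ge h/2$. This proves part 3.

\subsection{Proof of the upper bound}
For $c>0$, $p=1-e^{-c}$ and $\omega>0$,
\begin{equation}\label{eq-poisson}
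1-p+pe^{-\omega c/p}\le\exp\big(-c(1-e^{-\omega})\big).
\end{equation}
Indeed, the right side is $\E e^{-\omega Z}$ for a Poisson variable $Z$ with mean $c$. Apply Jensen's inequality on $\{Z\ge1\}$, where $Z$ has conditional mean $c/p$.

\begin{lemma}\label{lem-laplace}
Let $c$ be finite with $0<c\le\mathcal I(a)$. For every real unit vector $x\in\mathcal X$ and every $\omega>0$, the variable $Y=\langle x,Hx\rangle$ satisfies
\[
\E e^{-\omega cY/a}\le\exp\big(-c(1-e^{-\omega})\big).
\]
\end{lemma}
\begin{IEEEproof}
Put $p=1-e^{-c}$ and $h=a/p$. We first show that $\E\min(Y,h)\ge a$. If $\Prob(Y\le h)\le e^{-c}$, then $\E\min(Y,h)\ge hp=a$. Otherwise the collection $\cH=\{Y\le h\}$ has $|\log p_\cH|<\mathcal I(a)$. Hence $\lambda_\cH>a$, and
\[
\E\min(Y,h)\ge\E[Y\mid Y\le h]\ge\lambda_\cH>a .
\]
By convexity, $e^{-tY}\le1-(1-e^{-th})\min(Y,h)/h$ for $t\ge0$. Thus $\E e^{-tY}\le1-p+pe^{-th}$. Take $t=\omega c/a$ and use~\eqref{eq-poisson}.
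\end{IEEEproof}

Part 1 is trivial if $\mathcal I(a)=0$, so let $c$ be as in the lemma. Fix a real unit vector $x\in\mathcal X$. Let $\hat x_t$ be the unit vector in the direction of $\tPhi_t(\alpha)x$, or $x$ itself if that vector vanishes. Put $Y_t=\langle\hat x_{t-1},H_t\hat x_{t-1}\rangle$. Since $H_t^2\preceq2H_t$, step $t$ multiplies the squared norm by at most $1-2\alpha(1-\alpha)Y_t$. Hence
\[
\|\tPhi_k(\alpha)x\|\le\exp\Big(-\alpha(1-\alpha)\sum_{t=1}^kY_t\Big).
\]
Apply Lemma~\ref{lem-laplace} at each step, conditionally on the past. Markov's inequality gives
\[
\Prob\Big(\sum_{t=1}^kY_t\le\eta ak\Big)\le\exp\big(-kc(1-e^{-\omega}-\omega\eta)\big).
\]
Take $\omega=\log(1/\eta)$ and let $c\uparrow\mathcal I(a)$. Theorem~\ref{thm-finite} is proved.

\subsection{Averaging time}
Let $T(\epsilon,\delta)=\min\{k\ge0:P_k(\epsilon)\le\delta\}$. Recall $\tau=\tau(\epsilon,\delta)$ from~\eqref{eq-tau}, where division by zero gives $\infty$. Since $H\preceq2I$,
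\begin{equation}\label{eq-stable}
\lambda\le\lambda_\cH+2(1-p_\cH)\le3\max\{\lambda_\cH,|\log p_\cH|\}.
\end{equation}
In particular, $\tau$ is finite.

\begin{corollary}\label{cor-time}
Let $\alpha\in[1/4,1/2]$, $\epsilon\in(0,1)$, $\delta\in(0,1/10]$ and $K\ge2$. Then
\[
\frac\tau{4K}\le T(\epsilon,\delta)\le11\tau+1 .
\]
The upper bound holds at every such gain. The lower bound holds outside a set of gains of length at most $e^{2-K}$, which may depend on $\epsilon$ and $\delta$. If $\delta\le\epsilon$, it holds at every such gain with $K=2$.
\end{corollary}
\begin{IEEEproof}
Let $k>11\tau$, $\eta=1/2$ and $a=2\log(1/\epsilon)/(\alpha(1-\alpha)k)$. Since $\alpha(1-\alpha)\ge3/16$, we have $a<\log(1/\epsilon)/\tau$. The definition of $\tau$ then gives $\mathcal I(a)\ge\log(1/\delta)/\tau$. As $1-\eta\log(e/\eta)>1/7$, part 1 of Theorem~\ref{thm-finite} gives $P_k(\epsilon)\le\delta$.

For the lower bound let $k=\lfloor\tau/(4K)\rfloor$. Since $P_k(\epsilon)$ is nonincreasing in $k$, it suffices to show that $P_k(\epsilon)>\delta$. This is clear for $k=0$, so let $k\ge1$. For some collection, both entries of the minimum in~\eqref{eq-tau} are at least $\tau/2$. Thus $a=2\log(1/\epsilon)/\tau$ satisfies $\mathcal I(a)\le2\log(1/\delta)/\tau$. Neither $a$ nor $k$ depends on $\alpha$.

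Outside its exceptional set, part 2 gives $P_k(\epsilon)\ge\delta^{1/4}/3>\delta$. If $\delta\le\epsilon$ and $K=2$, part 3 gives $P_k(\epsilon)\ge(\epsilon\delta)^{1/4}/3\ge\sqrt\delta/3>\delta$ at every gain.
\end{IEEEproof}

\mypar{Spectral norm} Testing on an orthonormal basis gives
\begin{equation}\label{eq-opnorm}
P_k(\epsilon)\le\Prob\big(\|\tPhi_k(\alpha)\|\ge\epsilon\big)\le NP_k\big(\epsilon/\sqrt N\big).
\end{equation}
For $\epsilon,\delta\le1/N$, Corollary~\ref{cor-time} therefore holds for the spectral norm as well, with $22$ in place of $11$.

\mypar{The two known cases} For $\delta=\epsilon$, inequality~\eqref{eq-stable} places $\tau$ between $\log(1/\epsilon)/\lambda$ and $3\log(1/\epsilon)/\lambda$. This is the order found in~\cite{Boyd}.

Next, $\lambda_\cH=0$ exactly when the links that occur with positive probability in $\cH$ form a disconnected graph. Thus $\mathcal I(0)$ is the rate of~\cite{BXMS}. We claim that $\mathcal I(a)\to\mathcal I(0)$ as $a\downarrow0$. Suppose that $\lambda_{\cH_n}\to0$, and pass to a subsequence along which the corresponding unit eigenvectors converge to some $x$. With $Y=\langle x,Hx\rangle$, we have $\E[Y\mathbf 1_{\cH_n}]\to0$. Hence $\limsup p_{\cH_n}\le\Prob(Y=0)\le e^{-\mathcal I(0)}$, which proves the claim.

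Now fix $\epsilon\in(0,1]$. In part 1 of Theorem~\ref{thm-finite} and~\eqref{eq-opnorm}, let $k\to\infty$ and then $a,\eta\to0$. This shows that $\Prob(\|\tPhi_k(\alpha)\|\ge\epsilon)$ decays at rate at least $\mathcal I(0)$. Staying in a disconnected collection gives the reverse inequality. So the theorem of~\cite{BXMS} is recovered with its exact constant.

\section{Computation of the rates: Gossip and link failure models}\label{sec-models}
In Examples~\ref{ex-gossip} and~\ref{ex-fail}, $A=\sum_ep_ew_eb_eb_e^\top$, with $w_e=1$ for gossip. Let $A^+$ be the pseudoinverse, and set
\[
R=\max_e\ w_e\,b_e^\top A^+b_e\le\max_e\frac1{p_e},
\]
where $e$ ranges over links with $p_e>0$. The number $b_e^\top A^+b_e$ is the effective resistance across $e$ in the mean network. For a set $F$ of links, let $\cH_F$ be the collection of realizations in which no link of $F$ is active.

\subsection{Gossip model}
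Here $HA^{-1}H=(b_e^\top A^+b_e)H$, so $\kappa\le R$. Part 2 of Theorem~\ref{thm-main} therefore identifies the almost sure rate to first order whenever $\lambda R\to0$. For Example~\ref{ex-oneway}, the same computation gives $\kappa\le2\max_iA^+_{ii}$.

\mypar{Gossip on a torus} Consider uniform gossip on the $d$-dimensional torus of side $n\ge3$. Then $p_e=p=1/(dn^d)$ and $\lambda=2p(1-\cos(2\pi/n))$, so $\kappa\lambda\le4\pi^2/n^2$. Take $K=2+2\log n$ in~\eqref{eq-exact}. The exceptional sets have summable lengths. By the Borel--Cantelli lemma, for fixed $d$ and almost every $\alpha\in(0,1/2]$,
\[
\gamma(\alpha)=\frac{4\pi^2\alpha}{d\,n^{d+2}}\left(1+O\Big(\frac{\log n}{n^2}\Big)\right)\qquad\text{as }n\to\infty .
\]

For the finite-time law, every collection in the gossip model has the form $\cH_F$. Its probability is $1-\sum_{e\in F}p_e$, and its gap is that of gossip on the remaining links, with renormalized probabilities.

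\subsection{Link failure model}
Put $c_e=-\log(1-p_e)$. Then $|\log p_{\cH_F}|=\sum_{e\in F}c_e$, and $\lambda_{\cH_F}$ is the gap of $\sum_{e\notin F}p_ew_eb_eb_e^\top$. This model has many other collections, but they can be ignored.

\begin{lemma}\label{lem-links}
In the link failure model, Theorem~\ref{thm-finite} and Corollary~\ref{cor-time} remain true when $\mathcal I$ and $\tau$ are defined using only the collections $\cH_F$.
\end{lemma}
\begin{IEEEproof}
Only Lemma~\ref{lem-laplace} needs a new proof. We have $Y=\sum_e\xi_ey_e$, where $y_e=w_e(b_e^\top x)^2$. The function $\psi_e(t)=-\log\E e^{-t\xi_e}$ is concave and increasing, and it vanishes at $0$. By~\eqref{eq-poisson}, $\psi_e(\omega c_e/p_e)\ge c_e(1-e^{-\omega})$. Hence
\[
\psi_e(t)\ge(1-e^{-\omega})\min\{c_e,\ p_et/\omega\}\qquad\text{for }t\ge0 .
\]
Let $F=\{e:c_e\le cp_ey_e/a\}$. By independence,
\[
-\log\E e^{-\omega cY/a}\ge(1-e^{-\omega})\Big(\sum_{e\in F}c_e+\frac ca\sum_{e\notin F}p_ey_e\Big).
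\]
If the first sum is less than $c$, then $\sum_{e\notin F}p_ey_e\ge\lambda_{\cH_F}>a$. In either case the last bracket is at least $c$.
\end{IEEEproof}

\mypar{When the gap and the min-cut suffice} In both models, define $\tau$ using the collections $\cH_F$. We have $p_ew_eb_eb_e^\top\preceq p_eRA$ and $|\log p_{\cH_F}|\ge\sum_{e\in F}p_e$. So $|\log p_{\cH_F}|\le1/(2R)$ implies $\lambda_{\cH_F}\ge\lambda/2$. It follows that
\[
\max\left\{\frac{\log(1/\epsilon)}\lambda,\ \frac{\log(1/\delta)}{\mathcal I(0)}\right\}
\le\tau\le
2\max\left\{\frac{\log(1/\epsilon)}\lambda,\ R\log(1/\delta)\right\}.
\]
If all links have the same probability $p\le1/2$ and the minimum degree is $d$, then isolating one node gives $R\,\mathcal I(0)\le2d$. For bounded degree, one eigenvalue and one min-cut thus determine the order of $\tau$ for all $\epsilon$ and $\delta$.

\mypar{When they do not} Take two cliques of $n$ nodes whose links have weight $1/n$. Join them by a path of $\lceil\sqrt n\rceil$ links of weight $1$, and by one direct link $e$ of weight $n^{-1/4}$. Run gossip with probabilities proportional to the weights, and let $Z$ be the total weight.

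The min-cut rate $\mathcal I(0)$ has order $1/Z$. Also, $1/\lambda\le\operatorname{tr}A^+$, which is $1/N$ times the sum of all pairwise effective resistances and is $O(Zn^{5/4})$. For $F=\{e\}$ we have $|\log p_{\cH_F}|=O(n^{-1/4}/Z)$. A test vector equal to $\pm1$ on the cliques and linear on the path gives $\lambda_{\cH_F}=O(n^{-3/2}/Z)$. If $\log(1/\delta)=n^{5/4}\log(1/\epsilon)$, then $\tau$ exceeds both the spectral term and the min-cut term by a factor of order at least $n^{1/4}$. The delay is caused by an outage that leaves the network connected.

\section{Application: Scheduling under a power budget}\label{sec-app}
Let $\mathcal M$ be a finite set of symmetric stochastic matrices, for example the interference-free exchanges in a wireless network. Using $W\in\mathcal M$ costs power $S(W)$, and the mean power per step may not exceed $S_0$. A standard design~\cite{Boyd,KM} draws the matrices independently from a distribution $q$ that solves the convex problem
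\begin{equation}\label{eq-design}
\begin{array}{ll}
\text{maximize}&\text{the spectral gap of }\sum_{W\in\mathcal M}q_WW\\[2pt]
\text{subject to}&\sum_{W\in\mathcal M}q_WS(W)\le S_0 .
\end{array}
\end{equation}
Assume that its optimal value $\lambda^\star$ is positive.

One might hope to do much better by optimizing the Lyapunov exponent itself, or by using periodic or correlated transmissions. Call any stationary ergodic sequence in $\mathcal M$ that meets the budget a \emph{schedule}. This includes periodic sequences with a uniformly random phase. The limit~\eqref{eq-gamma} exists for every schedule~\cite{FK}.

\begin{theorem}\label{thm-schedule}
The i.i.d. schedule given by~\eqref{eq-design} has almost sure rate at least $\alpha(1-\alpha)\lambda^\star$ at every gain. Any fixed schedule has almost sure rate at most $K\lambda^\star\alpha/(1-\alpha)$ outside a set of gains of length at most $e^{2-K}$.
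\end{theorem}
\begin{IEEEproof}
The first claim follows from Theorem~\ref{thm-main}. For the second, the law of $W_1$ is feasible in~\eqref{eq-design}, so its mean has gap at most $\lambda^\star$. Define $u_k$ by~\eqref{eq-uk}, with $Q=I$ and a unit eigenvector for this gap. Then $u_k$ is superharmonic, and its slope at $0$ is at most $\lambda^\star$. It is nonnegative on $D_1$ by~\eqref{eq-contraction}. None of these facts needs independence. Apply Lemma~\ref{lem-potential} with $m=\lambda^\star$, followed by Fatou's lemma and Markov's inequality, as in Subsection~\ref{sub-upper}.
\end{IEEEproof}

Among gains $\alpha\le1/2$, a schedule can therefore beat the convex design by a factor greater than $4K$ only on a set of length at most $e^{2-K}$. A large improvement requires the gain to be tuned with exponential precision.

\section{Conclusion}\label{sec-concl}
For i.i.d. consensus with a reversible mean, the spectral gap determines the almost sure rate up to constants independent of the network, outside an exponentially small set of gains. For symmetric matrices, the gaps of conditioned means determine the averaging time at every accuracy and confidence in the same sense.

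Three questions remain open. We do not know whether a fixed gain below $1/2$, without jitter, can make $\gamma/\lambda$ unbounded over a family of networks. We do not know whether the factor $\log(1/\lambda)$ in~\eqref{eq-jitter} is necessary. Finally, our converse does not cover nonreversible means, because the estimate~\eqref{eq-onestep} can then fail at complex gains.

\begin{thebibliography}{99}
\bibitem{Boyd} S. Boyd, A. Ghosh, B. Prabhakar, and D. Shah, ``Randomized gossip algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~6, pp.~2508--2530, 2006.

\bibitem{BXMS} D. Bajovi\'c, J. Xavier, J. M. F. Moura, and B. Sinopoli, ``Consensus and products of random stochastic matrices: Exact rate for convergence in probability,'' arXiv preprint, Feb. 2012; \emph{IEEE Trans. Signal Process.}, vol.~61, no.~10, 2013.

\bibitem{FZ} F. Fagnani and S. Zampieri, ``Randomized consensus algorithms over large scale networks,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~26, no.~4, pp.~634--649, 2008.

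\bibitem{DBTV} P. Denantes, F. B\'en\'ezit, P. Thiran, and M. Vetterli, ``Which distributed averaging algorithm should I choose for my sensor network?'' in \emph{Proc. IEEE INFOCOM}, 2008.

\bibitem{GG} B. Gerencs\'er and L. Gerencs\'er, ``Tight bounds on the convergence rate of generalized ratio consensus algorithms,'' arXiv:1901.11374.

\bibitem{Bajovic} D. Bajovi\'c, ``Inaccuracy rates for distributed inference over random networks with applications to social learning,'' arXiv:2208.05236.

\bibitem{KDG} D. Kempe, A. Dobra, and J. Gehrke, ``Gossip-based computation of aggregate information,'' in \emph{Proc. IEEE FOCS}, 2003.

\bibitem{Shi} G. Shi, B. Li, M. Johansson, and K. H. Johansson, ``Finite-time convergent gossiping,'' \emph{IEEE/ACM Trans. Netw.}, vol.~24, no.~5, 2016.

\bibitem{TB} J. N. Tsitsiklis and V. D. Blondel, ``The Lyapunov exponent and joint spectral radius of pairs of matrices are hard---when not impossible---to compute and to approximate,'' \emph{Math. Control Signals Systems}, vol.~10, pp.~31--40, 1997.

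\bibitem{Herman} M. R. Herman, ``Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2,'' \emph{Comment. Math. Helv.}, vol.~58, pp.~453--502, 1983.

\bibitem{SS} E. Sorets and T. Spencer, ``Positive Lyapunov exponents for Schr\"odinger operators with quasi-periodic potentials,'' \emph{Comm. Math. Phys.}, vol.~142, pp.~543--566, 1991.

\bibitem{LS} M. Lemm and D. Sutter, ``Quantitative lower bounds on the Lyapunov exponent from multivariate matrix inequalities,'' \emph{Anal. Math. Phys.}, vol.~12, 2022.

\bibitem{TN} B. Touri and A. Nedi\'c, ``Product of random stochastic matrices,'' \emph{IEEE Trans. Autom. Control}, vol.~59, no.~2, 2014.

\bibitem{Jain} P. Jain, S. M. Kakade, R. Kidambi, P. Netrapalli, and A. Sidford, ``Accelerating stochastic gradient descent for least squares regression,'' in \emph{Proc. COLT}, 2018.

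\bibitem{Even} M. Even, R. Berthier, F. Bach, N. Flammarion, P. Gaillard, H. Hendrikx, L. Massouli\'e, and A. Taylor, ``A continuized view on Nesterov acceleration for stochastic gradient descent and randomized gossip,'' arXiv:2106.07644.

\bibitem{FK} H. Furstenberg and H. Kesten, ``Products of random matrices,'' \emph{Ann. Math. Statist.}, vol.~31, pp.~457--469, 1960.

\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}. London: Springer, 2001.

\bibitem{KM} S. Kar and J. M. F. Moura, ``Sensor networks with random links: Topology design for distributed consensus,'' \emph{IEEE Trans. Signal Process.}, vol.~56, no.~7, 2008.
\end{thebibliography}
\end{document}
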